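\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Heavy traffic of processor sharing]{Heavy traffic of the processor-sharing queue:\\ general arrivals and infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the heavy traffic limit of the $GI/GI/1$ processor-sharing queue length process for every service distribution in the domain of attraction of a stable law of index $\alpha\in(1,2]$. For interarrival times with finite variance, convergence always holds in $L^1_{\rm loc}$, and we give a necessary and sufficient tail condition for it to be uniform on compact sets. For $\alpha=2$ the limit is a reflected Brownian motion; in particular, two moments on interarrival and service times suffice for uniform convergence. For $\alpha<2$ the limit does not depend on the interarrival distribution, and is the process conjectured by Lambert, Simatos and Zwart. With Poisson arrivals and load at most one, we prove convergence in measure for every limiting L\'evy process of unbounded variation. The main tool is a pathwise equation that recovers the limiting queue length from the limiting workload.
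\end{abstract}

\maketitle

\section{Introduction}

In a processor-sharing (PS) queue, each of the $q$ customers present is served at rate $1/q$. The workload does not depend on the service discipline, and its heavy traffic limit is a reflected L\'evy process. The queue length is harder to study. When service times have infinite variance it is not even of the same order as the workload, so the two cannot be asymptotically proportional. The idea of this paper is that the limiting queue length is nevertheless a function of the \emph{path} of the limiting workload. This function does not involve the law of the arrivals, which makes it possible to treat general arrivals and infinite variance together.

\subsection*{The finite variance case}

Gromoll~\cite{G} proved that the $GI/GI/1$-PS queue length converges to a reflected Brownian motion when service times have $4+\eps$ moments and interarrival times have $2+\eps$ moments. Lambert, Simatos and Zwart~\cite{LSZ} lowered the first requirement to two moments, for Poisson arrivals. Their proof uses that a busy period is a time-changed Crump--Mode--Jagers (CMJ) process~\cite{KY}, and that this CMJ process is the local time process of a L\'evy excursion~\cite{L}. Both facts need Poisson arrivals.

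\subsection*{The infinite variance case}

It was conjectured in~\cite{LSZ} that, for Poisson arrivals, the limit is obtained by replacing each excursion of the limiting workload by the Lamperti transform of its local time process. Lambert and Simatos~\cite{LS} proved that the finite-dimensional distributions of these local times converge, and proved weak convergence for the service distribution with tail $(1+x)^{-\alpha}$. For the queue this gives the convergence of busy cycles and the uniqueness of accumulation points, but not their existence. Xu~\cite{X1} described the limit of the queue stopped when it empties by a stochastic Volterra equation, as a partial answer to a problem of Zwart~\cite{Z}. To our knowledge, convergence of the whole queue length process was not known for any service distribution with infinite variance.

\subsection*{Heavy traffic limits}

Let the service time $V$ be in the domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$, and let the interarrival time $\xi$ have finite variance. Let $r_n$ be the order of the queue length on the time scale $n$. Theorem~\ref{thm:GI} shows that the rescaled queue length converges in $L^1_{\rm loc}$ to a continuous process, and that the convergence is uniform on compact sets if and only if
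\begin{equation}\label{eq:tail}
n\,\P(\xi>\eps r_n)\longrightarrow0\qquad\text{for every }\eps>0 .
\end{equation}
If $\E V^2<\infty$ this condition is automatic, so second moments suffice. If $\P(V>x)\sim cx^{-\alpha}$ with $\alpha<2$, it reads $\P(\xi>x)=o(x^{-\alpha/(\alpha-1)})$. Long interarrival times can thus affect the queue length while being invisible in the workload.

For Poisson arrivals, Theorem~\ref{thm:Poisson} proves convergence in measure to the process proposed in~\cite{LSZ}, assuming only that the load is at most one and that the netput converges to a L\'evy process of unbounded variation. The convergence is uniform under an integral condition modeled on Barlow's criterion for the continuity of local times~\cite{Ba}. Both results rely on Theorem~\ref{thm:main}, which covers triangular arrays and arrival processes that need not be renewal.

\subsection*{The processor-sharing equation}

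Let $W$ be the limiting workload, with jumps $\Delta_i$ at times $v_i$. On each excursion interval of $W$, the limiting queue length $Q$ solves
\[
W(t)=\beta Q(t)+\sum_{v_i\le t}\big(\Delta_i-S(t)+S(v_i)\big)^+,\qquad Q\,dS=dt .
\]
The sum is the work of the macroscopic customers and $\beta Q$ is the work of all the others. Without jumps, this is the state space collapse relation $W=\beta Q$. Our uniqueness proof is guided by the principle of Crandall and Tartar~\cite{CT} that an order preserving, mass conserving map is an $L^1$ contraction.

For tightness we use attained service as a clock, which turns the dynamics into a renewal equation, as in the fluid model of~\cite{GPW}. Solving it gives a Volterra representation whose Poisson version was used by Xu~\cite{X1,X2}. We estimate it over all busy periods at once, by chaining in the style of~\cite{GRR}. General arrivals are handled by a universal bound on the variation of a renewal density.

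\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains renewal estimates and the uniqueness result. Section~\ref{sec:model} introduces the queues, the assumptions and the Volterra representation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and applied to the $M/G/1$ and $GI/GI/1$ queues in Section~\ref{sec:ident}. Section~\ref{sec:disc} discusses the assumptions and what is left open.

\section{Notation and preliminary results}\label{sec:prelim}

We write $\Rightarrow$ for weak convergence, by default in the Skorohod $J_1$ topology. For a continuous limit this is the same as weak convergence for uniform convergence on compact sets. A sequence is C-tight if it is tight and its accumulation points are continuous. The \emph{oscillation at scale $h$} of a function $F$ is $\sup\{|F(u)-F(u')|:|u-u'|\le h\}$. The constants $c,C$ may change from line to line. We fix a smooth probability density $\rho$ supported in $[0,1]$ and put $\rho_y(x)=y^{-1}\rho(x/y)$.

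\subsection*{Renewal estimates}

Let $V>0$ have mean one, so that $f(x)=\P(V>x)\ind{x\ge0}$ is a probability density. Let $w$ be its renewal function: $dw=\delta_0+\sum_{j\ge1}f^{*j}$, and $w=0$ on $(-\infty,0)$. Then $dw=\delta_0+k(x)\,dx$ with
\[
k(x)=(f*dw)(x)=\E[w(x)-w(x-V)].
\]
Recall that $g_a(x):=w(x+a)-w(x)$ lies in $[0,w(a)]$ for $a>0$. Put
\[
m(y)=\E\Big[\frac{yV^2}{y+V}\Big],\qquad y>0 .
\]
The function $m$ is continuous and increasing, $m(y)/y$ is decreasing, and $y/(1+y)\le m(y)\le y$.

\begin{lemma}\label{lem:energy}
For every $a>0$ we have $\int_\R\E\big[(g_a(x)-g_a(x-V))^2\big]\,dx\le2w(a)$.
\end{lemma}

\begin{proof}
The function $g=g_a$ jumps from $0$ to $1$ at $-a$, and from $w(a)$ to $w(a)-1$ at $0$. Elsewhere it is absolutely continuous, with $g'(x)=\E[g(x)-g(x-V)]$. Hence for $y>0$,
\begin{align*}
\int_{-\infty}^y\E\big[(g(x)-g(x-V))^2\big]dx&=\int_{-\infty}^y2gg'-\int_{-\infty}^y\E\big[g(x)^2-g(x-V)^2\big]dx\\
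&=g(y)^2+2w(a)-2-(f*g^2)(y).
\end{align*}
The renewal equation gives $g(y)=(f*g)(y)$, so $g(y)^2\le(f*g^2)(y)$ by Jensen's inequality.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:TV}
There are constants $c,C>0$, not depending on the law of $V$, such that for all $\theta,y>0$,
\[
c\le\frac{\E[e^{-\theta V}-1+\theta V]}{\theta^2m(1/\theta)}\le C,\qquad w(y)\le\frac{Cy}{m(y)},\qquad\|(k*\rho_y)'\|_{L^1}\le\frac{C}{m(y)} .
\]
\end{lemma}

\subsection*{Uniqueness for the processor-sharing equation}

Let $e$ be a c\`adl\`ag function on an interval $(g,d)$, $d\le\infty$, that has no negative jumps, is positive and bounded away from $0$ on compact subintervals, and satisfies $e(g+)=0$. Denote its jumps by $\Delta_i$ and their times by $v_i$.

\begin{defn}
A continuous function $Q\ge0$ on $(g,d)$ \emph{solves the PS equation} for $e$, with parameter $\beta\ge0$, if there is a continuous, strictly increasing function $S$ on $(g,d)$ such that $Q\,dS=dt$ and
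\begin{equation}\label{eq:PS}
\beta Q(t)+\sum_{v_i\le t}\big(\Delta_i-S(t)+S(v_i)\big)^+=e(t)\qquad\text{for $dS$-almost every }t .
\end{equation}
\end{defn}

\begin{lemma}\label{lem:unique}
The PS equation has at most one solution.
\end{lemma}

\begin{proof}
Let $(Q,S)$ and $(\tilde Q,\tilde S)$ be two solutions. Let $R_i(t)$ and $\tilde R_i(t)$ be the corresponding summands in~\eqref{eq:PS}, taken to be $0$ for $t<v_i$. By right-continuity and Fatou's lemma, \eqref{eq:PS} holds with $\le$ at \emph{every} $t$, for both solutions. Put
\[
P_+=\sum_i(R_i-\tilde R_i)^+,\qquad P_-=\sum_i(\tilde R_i-R_i)^+,\qquad\Phi=\max(P_+,P_-),\qquad D=S-\tilde S .
\]
Each $R_i-\tilde R_i$ is continuous, so $\Phi$ is lower semicontinuous. Also $\Phi\le e$.

Suppose that $a<x$ and $D(x)=\max_{[a,x]}D$. Then the increment of $S$ from any point of $[a,x]$ to $x$ is at least that of $\tilde S$. So $R_i(x)\le\tilde R_i(x)$ if $v_i>a$, and $(R_i-\tilde R_i)^+(x)\le(R_i-\tilde R_i)^+(a)$ if $v_i\le a$. Therefore
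\begin{equation}\label{eq:max}
P_+(x)\le P_+(a).
\end{equation}
Moreover $Q(x)\le\tilde Q(x)$, since otherwise $D$ would be strictly decreasing near $x$.

We claim that for any $a<t$ there is $x\in(a,t]$ with $\Phi(x)\le\Phi(a)$. If $D$ is constant on $[a,t]$, this follows from~\eqref{eq:max} and symmetry. Otherwise we may assume by symmetry that $\max_{[a,t]}D>D(a)$. Let $D^*(x)=\max_{[a,x]}D$. The measure $dD^*$ is nonzero on $(a,t]$, is carried by $\{D=D^*\}$, and satisfies $dD^*\le dS$. So there is $x\in(a,t]$ at which $D=D^*$ and equality holds in~\eqref{eq:PS} for $(Q,S)$. At this point
\[
\sum_i\tilde R_i(x)\le e(x)-\beta\tilde Q(x)\le e(x)-\beta Q(x)=\sum_iR_i(x).
\]
Hence $P_-(x)\le P_+(x)\le P_+(a)$, which proves the claim.

The set $\{x\in[a,t]:\Phi(x)\le\Phi(a)\}$ is compact, and by the claim its maximum is $t$. Thus $\Phi(t)\le\Phi(a)\le e(a)$. Letting $a\downarrow g$ gives $R_i=\tilde R_i$ for all $i$.

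If $\beta>0$, it follows that $Q\ge\tilde Q$ on a dense set, hence everywhere, and $Q=\tilde Q$ by symmetry. If $\beta=0$, the open set $\bigcup_i\{t>v_i:R_i(t)>0\}$ has full measure for both $dS$ and $d\tilde S$, and these measures agree on it. So $dS=d\tilde S$ and $Q=\tilde Q$.
\end{proof}

\section{PS queues, L\'evy processes and Volterra equations}\label{sec:model}

\subsection*{Scaling near the critical point}

For each $n$, consider a PS queue with unit capacity that starts empty. Customers arrive at times $0<t_1<t_2<\cdots$ tending to infinity. We write $A(I)$ for the number of arrivals in an interval $I$, and $A(t)=A([0,t])$. The service times $V_i$ are i.i.d.\ copies of a random variable $V=V_n>0$, independent of the arrivals. We choose the unit of time so that $\E V=1$. Let $q(t)$ be the queue length.

Fix $s=s_n\to\infty$ and let $r=r_n=n/s_n$. We drop the index $n$ from $V,s,r,w,k,m$. Define
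\[
X_n(t)=\frac1s\Big(\sum_{i\le A(nt)}V_i-nt\Big),\qquad Q_n(t)=\frac{q(nt)}r,\qquad S_n(t)=\int_0^t\frac{\ind{Q_n(x)>0}}{Q_n(x)}\,dx .
\]
The rescaled workload is $W_n(t)=X_n(t)-\inf_{[0,t]}X_n$. A customer present throughout $[nt,nt']$ receives the amount of service $s(S_n(t')-S_n(t))$ during this interval.

\subsection*{Assumptions}

Let $\Psi_n(\theta)=n\E[e^{-\theta V/s}-1+\theta V/s]$. For a horizon $T$, let $\omega(\ell)$ be the supremum of $|A(I)-|I||$ over the intervals $I\subset[0,nT]$ of length $|I|\le\ell$. This function is nondecreasing and subadditive.

\begin{itemize}
\item[(H1)] $\Psi_n$ converges pointwise on $[0,\infty)$ to a finite limit $\Psi$. We put $\beta=\lim_{\theta\to\infty}\Psi(\theta)/\theta^2$.
\item[(H2)] $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\int_L^{s_n}\frac{d\theta}{\sqrt{\theta\,\Psi_n(\theta)\log\theta}}=0$.
\item[(H3)] For all $T,\delta>0$ there is a constant $C_\delta$ such that
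\[
\lim_{\zeta\to0}\liminf_{n\to\infty}\P\big(\omega(ry)\le C_\delta y+\delta r\sqrt{m(y)}\ \text{ for all }y\in[1,\zeta s]\big)=1 .
\]
\item[(H4)] $X_n\Rightarrow X$, where $X$ is a L\'evy process of unbounded variation.
\end{itemize}

Under (H4), $X$ has no negative jumps and $W_n\Rightarrow W:=X-\inf_{[0,\cdot]}X$. We use the following standard facts~\cite[Chapters VI and VII]{Be}. The zero set of $W$ is Lebesgue-null and is the support of the measure $-d\inf_{[0,\cdot]}X$. On each component $(g,d)$ of its complement, called an excursion interval, $W$ is a function $e$ as in Section~\ref{sec:prelim}, and $X$ is continuous at $g$.

Under (H1), Lemma~\ref{lem:TV} gives $r\,m(s)\le Cs$. The convergence criterion for infinitely divisible laws~\cite[Theorem 15.14]{Ka} gives
\begin{equation}\label{eq:beta}
\lim_{\zeta\to0}\limsup_{n\to\infty}|\beta_{n,\zeta}-\beta|=0,\qquad\text{where }\beta_{n,\zeta}=\frac n{2s^2}\E[V^2;V\le\zeta s].
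\end{equation}

To use (H2), put
\[
\varpi(y)=\frac y{r\,m(y)},\qquad\theta_i=2^{2^i},\qquad h_i=\frac s{\theta_i},\qquad I_l=\sum_{i\ge l,\ h_i\ge1}\sqrt{2^i\varpi(h_i)} .
\]
The function $\varpi$ is increasing, and $\varpi(s/\theta)$ is comparable to $\theta/\Psi_n(\theta)$ by Lemma~\ref{lem:TV}. So the $i$th term of $I_l$ is at most $C$ times the integral in (H2) over $[\theta_{i-1},\theta_i]$, and (H2) implies
\begin{equation}\label{eq:I}
\lim_{l\to\infty}\limsup_{n\to\infty}I_l=0 .
\end{equation}
In particular $r\ge1/\varpi(1)\to\infty$. Grouping the values of $y$ according to the intervals $(h_{i+1},h_i]$, we also get
\begin{equation}\label{eq:I2}
\sup_{1\le y\le h_l}\varpi(y)\log(s/y)\le2I_l^2,\qquad\sum_{j\ge0,\ 2^{-j}h_l\ge1}\varpi(2^{-j}h_l)\le I_l^2 .
\end{equation}
Note that (H2) holds if, for some $\eta>0$,
\begin{equation}\label{eq:poly}
\varpi(y)\le C(y/s)^\eta\qquad\text{for all $n$ and }1\le y\le s .
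\end{equation}

Finally, take $y=1$ and $y=\zeta s$ in (H3). Under (H1)--(H3) we obtain, in probability,
\begin{equation}\label{eq:omega}
\omega(r)/r\to0\ \text{ as }n\to\infty,\qquad\omega(\zeta n)/s\to0\ \text{ as }n\to\infty\text{ and then }\zeta\to0 .
\end{equation}

\begin{lemma}\label{lem:arrivals}
Assumption {\rm(H3)} holds in each of the following cases.
\begin{itemize}
\item[(a)] The arrivals are Poisson with rate $\lambda_n$, $r(1-\lambda_n)$ is bounded, and {\rm(H2)} holds.
\item[(b)] The interarrival times are i.i.d.\ copies of $\xi_n$, both $\E\xi_n^2$ and $r(\E\xi_n-1)$ are bounded, $n\P(\xi_n>\eps r)\to0$ for every $\eps>0$, and~\eqref{eq:poly} holds.
\end{itemize}
\end{lemma}

\begin{proof}
We use Bennett's maximal inequality. If $Y$ is a random walk with centered steps bounded by $b$, or a compensated Poisson process with $b=1$, and if its final variance is at most $v$, then
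\[
\P(\sup|Y|\ge x)\le2\exp\Big(-\frac x{2b}\log\Big(1+\frac{xb}v\Big)\Big).
\]
We may assume $\delta\le1\le T$. Since $m(2y)\le2m(y)$, it suffices to consider $y=2^j\in[1,2\zeta s]$. Put $x=\delta r\sqrt{m(y)}\le ry$. For each such $y$ we will cover the horizon by $O(s/y)$ blocks, each of which fails with probability $O((y/s)^2)$. The total probability of failure is then $O(\zeta)$.

(a) The drift contributes at most $Cy$ to $\omega(ry)$. An increment larger than $x$ of the compensated process, over a time at most $ry$, forces a deviation larger than $x/4$ within a block of length $ry$. For a given block this has probability at most $2\exp(-c\delta^2/\varpi(y))$. By~\eqref{eq:I} and~\eqref{eq:I2}, this is at most $2(y/s)^2$ for $\zeta$ small and $n$ large.

(b) Let $D=C'y+x$, which is at most $2ry$ for $n$ large. If $\omega(ry)>D+2$, then some run of at most $4ry$ consecutive interarrival times has a sum that differs from its number of terms by at least $D$. With probability tending to one, only the first $2nT$ interarrival times are involved and none of them exceeds $\eps r$. We may thus replace $\xi_n$ by $\xi_n\wedge\eps r$. Its mean is $1+O_\eps(1/r)$, and the resulting drift is absorbed by a suitable choice of $C'$. After centering, a given block of $4ry$ terms has a deviation larger than $x/4$ with probability at most $2e^{-\Lambda}$, where
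\[
\Lambda=\frac{c\delta\sqrt{m(y)}}\eps\log\Big(1+\frac{c\delta\eps}{\sqrt{m(y)}\,\varpi(y)}\Big)\ge\frac{c'\delta}\eps\log\Big(1+\frac{c'\delta\eps}{\varpi(y)}\Big).
\]
Here we used that $m(y)\ge1/2$ and that $a\mapsto a\log(1+u/a)$ is increasing. The constant $c'$ does not depend on $\eps$. By~\eqref{eq:poly}, the choice $\eps=c'\delta\eta/2$ gives $e^{-\Lambda}=O((y/s)^2)$.
\end{proof}

\subsection*{Busy periods on the attained service clock}

Fix $T\ge1$ and an integer $K\ge1$. Let $\sigma$ be the minimum of $nT$ and the first time at which $q\ge Kr$, and discard the customers arriving after $\sigma$. For $n$ large the queue length then never exceeds $2Kr$.

Let $\Bcal_j$ be the set of customers of the $j$th busy period. Within this period we use the clock $u=\int dt/q(t)$, started at $0$, and we let $u_i$ be its value when customer $i$ arrives. For $u\in\R$ put
\[
Z_j(u)=\sum_{i\in\Bcal_j}\ind{0\le u-u_i<V_i},\qquad M_j(u)=\sum_{i\in\Bcal_j}\ind{u_i\le u}-\int_{-\infty}^uZ_j .
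\]
Thus $Z_j$ is the queue length read on the new clock, and $\int_u^{u'}Z_j$ is the real time elapsed between $u$ and $u'$. Let $D_j=\R$ if the busy period is over by time $\sigma$. Otherwise let $D_j=(-\infty,U]$, where $U$ is the value of the clock at time $\sigma$. An increment of $M_j$ within $D_j$ has the form $A(I)-|I|$, so
\begin{equation}\label{eq:M}
|M_j(u')-M_j(u)|\le2K\omega(r|u'-u|),\qquad u,u'\in D_j .
\end{equation}
Given the arrival times, the event $\{i\in\Bcal_j\}$ and the value $u_i$ depend only on $V_1,\dots,V_{i-1}$. Hence, for fixed $j$ and $u$,
\[
N_j(u)=\sum_{i\in\Bcal_j}\big[w(u-u_i)-w(u-u_i-V_i)-k(u-u_i)\big]
\]
is a sum of martingale differences indexed by $i$.

\begin{lemma}\label{lem:Volterra}
We have $Z_j=N_j+k*dM_j$.
\end{lemma}

\begin{proof}
Convolving the definition of $Z_j$ with $dw=\delta_0+k$ gives
\[
Z_j(u)+(k*Z_j)(u)=\sum_{i\in\Bcal_j}\big[w(u-u_i)-w(u-u_i-V_i)\big]=N_j(u)+\sum_{i\in\Bcal_j}k(u-u_i).\qedhere
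\]
\end{proof}

\section{Heavy traffic of PS via the processor-sharing equation}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)}. Almost surely, there is a unique continuous function $Q$ on $[0,\infty)$ that solves the PS equation with parameter $\beta$ on every excursion interval of $W$. Moreover, $(W_n,Q_n)\Rightarrow(W,Q)$.
\end{theorem}

For example, take renewal arrivals and $s=r=\sqrt n$. Assume that $V_n^2$ and $\xi_n^2$ are uniformly integrable, that the two variances converge and do not both tend to $0$, and that $\sqrt n(\E\xi_n-1)$ converges. Then $\varpi(y)\le2y/s$ for $y\ge1$, Lemma~\ref{lem:arrivals}(b) applies, and $X$ is a Brownian motion with drift. The theorem gives $Q_n\Rightarrow W/\beta$ with $\beta=\lim\E V_n^2/2$. For a queue started empty, this contains the queue length limits of both~\cite{G} and~\cite{LSZ}.

\subsection{Tightness}

\begin{prop}\label{prop:tight}
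Under {\rm(H1)--(H3)}, the sequence $(Q_n)$ is C-tight.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1/16]$. Take $l\ge1$ and $n$ so large that $I_l\le1$ and $h:=h_l>1$. We condition on the arrivals and work on the event $\{\omega(r)\le\eps r\}$, whose probability tends to one by~\eqref{eq:omega}. On this event $A(nT)\le2nT$, and every interval of length $\eps$ contains at most $4Kr\eps$ of the points $u_i$, $i\in\Bcal_j$. Constants may depend on $T$, but not on $K,\eps,l$ or $n$.

Let $\chi=\eps^{-1}\mathbf 1_{[0,\eps]}$ and $\bar Z_j=Z_j*\rho_\eps*\chi$. Since $Z_j$ increases only at the points $u_i$,
\begin{equation}\label{eq:sandwich}
\bar Z_j(u+2\eps)-8Kr\eps\le Z_j(u)\le\bar Z_j(u)+8Kr\eps .
\end{equation}
By Lemma~\ref{lem:Volterra}, $\bar Z_j=F_j*\chi+G_j$, where $F_j=N_j*\rho_\eps$ and $G_j=k*\rho_\eps*\chi*dM_j$. We bound the oscillations of the two terms, simultaneously for all $j$.

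\emph{First step: the service times.} For $a>0$, the difference $F_j(u+a)-F_j(u)$ is a sum of martingale differences $d_i$ bounded by $2w(a)$. Let $\kappa_a(x)=\E[(g_a(x)-g_a(x-V))^2]$. By Jensen's inequality, the sum of the conditional variances is at most
\[
B_j(u)=\sum_{i\in\Bcal_j}(\kappa_a*\rho_\eps)(u-u_i).
\]
Lemma~\ref{lem:energy} and the bounds on the number of points $u_i$ give
\[
B_j(u)\le CKr\,w(a),\qquad\sum_j\int_\R B_j(u)\,du\le4nT\,w(a).
\]
We use Rosenthal's inequality in the form of~\cite[Theorem 4.1]{P}. For $p\ge2$ and a sum of conditional variances $B$, it states that $\|\sum d_i\|_p\le C(\sqrt p\,\|B^{1/2}\|_p+p\|\max|d_i|\|_p)$. Here $\E\max|d_i|^p\le(2w(a))^{p-2}\E B_j(u)$. Integrating in $u$ and summing over $j$,
\[
\E\sum_j\|F_j(\cdot+a)-F_j\|_{L^p}^p\le C^p\,n\,w(a)\big[p^{p/2}(Kr\,w(a))^{p/2-1}+p^pw(a)^{p-2}\big].
\]
Now let $i\ge l$ with $h_i\ge1$, and take $p=2^i$ and $a\le2h_i$. Then $w(a)\le Cr\varpi(h_i)$ by Lemma~\ref{lem:TV}, and $p\varpi(h_i)\le I_l^2\le1$. As $n=rs$, we obtain
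\begin{equation}\label{eq:Besov}
\E\sum_j\|F_j(\cdot+a)-F_j\|_{L^p}^p\le C^p\,s\,r^p\big(Kp\,\varpi(h_i)\big)^{p/2}.
\end{equation}

Let $h_i'=h_{i+1}$ if $h_{i+1}\ge1$, and $h_i'=\eps$ otherwise. In both cases $h_i'\ge s\theta_i^{-3}$, as soon as $s^{-1/2}\le\eps$. Consider two intervals of length at least $h_i'$ that lie in a common interval of length $2h_i$. By Jensen's inequality, the averages of $F_j$ over them differ by at most $\Gamma_i$, where
\[
\Gamma_i^p=\frac2{(h_i')^2}\int_0^{2h_i}\sum_j\|F_j(\cdot+a)-F_j\|_{L^p}^p\,da .
\]
Since $\theta_i^{1/p}=2$, \eqref{eq:Besov} gives $\E\Gamma_i\le Cr\sqrt{K2^i\varpi(h_i)}$. Now $(F_j*\chi)(u)$ is the average of $F_j$ over $[u-\eps,u]$. We compare it successively with the averages over the intervals $[u-h_i,u]$. This shows that the oscillation of $F_j*\chi$ at scale $h$ is at most
\[
3\sum_i\Gamma_i=:r\sqrt K\,\Xi,\qquad\text{with }\E\,\Xi\le CI_l .
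\]

\emph{Second step: the arrivals.} Let $y_0=\eps$ and $y_1=1$. For $i\ge1$, let $y_{i+1}$ be the solution of $m(y)=2m(y_i)$ if there is one below $h$. Otherwise put $y_{i+1}=h$ and $J=i+1$, and stop. Then $m(y_{i+1})\le2m(y_i)$ for $1\le i<J$. For $1\le i<J-1$ we have $y_{i+1}\ge2y_i$, because $m(y)/y$ is decreasing.

Put $G^{(0)}=G_j$ and $G^{(i+1)}=G^{(i)}*\rho_{y_{i+1}}$. Then $G^{(i)}=\nu_i*M_j$, where $\nu_i$ is the convolution of $(k*\rho_{y_i})'$ with a probability density on $[0,\infty)$. Lemma~\ref{lem:TV} gives $\|\nu_i\|_{L^1}\le C/m(y_i)$. So by~\eqref{eq:M},
\[
|G^{(i)}-G^{(i+1)}|\le CK\,\omega(ry_{i+1})/m(y_i)\qquad\text{on }D_j ,
\]
and the oscillation of $G^{(J)}$ on $D_j$ at scale $h$ is at most $CK\omega(rh)/m(h)$. Therefore the oscillation of $G_j$ on $D_j$ at scale $h$ is at most $rK\Xi'$, where
\[
\Xi'=C\,\frac{\omega(r)}{\eps r}+C\sum_{i=1}^J\frac{\omega(ry_i)}{r\,m(y_i)} .
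\]
On the event in (H3) with $\zeta=1/\theta_l$, \eqref{eq:I2} bounds the last sum by
\[
C_\delta\sum_{i=1}^J\varpi(y_i)+\delta\sum_{i=1}^Jm(y_i)^{-1/2}\le2C_\delta I_l^2+C\delta .
\]
Thus $\Xi'$, which does not depend on $K$, tends to $0$ in probability as $n\to\infty$ and then $l\to\infty$.

\emph{Third step: conclusion.} Take first $\eps=1/16$, and fix $l$ so that $\Xi'\le1/4$ with probability close to one for $n$ large. Suppose that $\Xi'\le1/4$ and that $q$ reaches $Kr$ by time $nT$. For the last busy period, \eqref{eq:sandwich} gives $\bar Z_j(U)\ge Kr/2$. Hence $\bar Z_j\ge r(K/4-\sqrt K\,\Xi)$ on $[U-h,U]$. But $\int_{-\infty}^U\bar Z_j\le nT$, so $K/4\le T\theta_l+\sqrt K\,\Xi$. The probability of this inequality is small for $K$ large. Thus $\sup_{[0,T]}Q_n$ is tight.

Now fix $K$ so that $\sigma=nT$ with probability close to one, and work on this event. Let $\eps$ be arbitrary, take $\theta_l\ge4K$, and put $\Xi''=16K\eps+\sqrt K\,\Xi+K\Xi'$. By~\eqref{eq:sandwich}, $|Z_j(u)-Z_j(u')|\le r\Xi''$ whenever $|u-u'|\le h/2$ and $\max(u,u')+2\eps\in D_j$. A clock interval of length $h$ lasts at most $2Krh\le n/2$ units of real time, so the second condition is met at all the points used below.

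Let $t<t'\le T-1$. If $nt$ and $nt'$ are in the same busy period, at clock distance at most $h/2$, then $|Q_n(t)-Q_n(t')|\le\Xi''$. Otherwise, either $q(nt)=0$, or the integral of $Z_j$ over the clock interval of length $h/2$ that follows $nt$ is at most $n(t'-t)$. In both cases $Q_n(t)\le\Xi''+2\theta_l(t'-t)$. The same bound holds for $Q_n(t')$, using the clock interval that precedes $nt'$. So in all cases
\[
|Q_n(t)-Q_n(t')|\le\Xi''+2\theta_l(t'-t).
\]
Choosing $\eps$ small and then $l$ large makes $\Xi''$ small in probability for $n$ large. This proves C-tightness.
\end{proof}

\subsection{The work of the small customers}

Let $W_n^\zeta$ be the part of $W_n$ due to the customers with $V_i\le\zeta s$.

\begin{lemma}\label{lem:small}
Under {\rm(H1)--(H3)}, for all $a,T>0$,
\[
\lim_{\zeta\to0}\limsup_{n\to\infty}\P\Big(\int_0^T\ind{|W_n^\zeta-\beta Q_n|>a}\,dS_n>a\Big)=0 .
\]
\end{lemma}

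\begin{proof}
By Proposition~\ref{prop:tight} and~\eqref{eq:omega}, it is enough to work on the event where $\sigma=nT$ and $A(nT)\le2nT$, for a fixed $K$. Put $b(x)=\E[(V-x)^+;V\le\zeta s]\ind{x\ge0}$. This function is nonincreasing on $[0,\infty)$ and vanishes beyond $\zeta s$. It satisfies $b(0)\le1$ and $\int b=\beta_{n,\zeta}s/r$. At clock time $u$ of the $j$th busy period, the work of the small customers is
\[
(b*Z_j)(u)+(b*dM_j)(u)+\tilde N_j(u),
\]
where
\[
\tilde N_j(u)=\sum_{i\in\Bcal_j}\big[(V_i-u+u_i)^+\ind{u_i\le u,\,V_i\le\zeta s}-b(u-u_i)\big].
\]

The difference between $s^{-1}b*Z_j$ and $\beta_{n,\zeta}Z_j/r$ is at most $\beta_{n,\zeta}$ times the sum of $1/r$ and the oscillation of $Q_n$ on $[0,T]$ at scale $2K\zeta$. By~\eqref{eq:M}, $|b*dM_j|\le2K\omega(\zeta n)$ on $D_j$. So by~\eqref{eq:beta}, \eqref{eq:omega} and Proposition~\ref{prop:tight}, the first two terms divided by $s$ are uniformly close to $\beta Q_n$ in probability, as $n\to\infty$ and then $\zeta\to0$.

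Finally, $\tilde N_j(u)$ is a sum of martingale differences. Given the arrivals, on $\{A(nT)\le2nT\}$ we have
\[
\E\sum_j\int\Big(\frac{\tilde N_j(u)}s\Big)^2\,\frac{du}s\le\frac{2nT}{3s^3}\E[V^3;V\le\zeta s]\le2T\zeta\beta_{n,\zeta}.
\]
Since $dS_n=du/s$, Markov's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:small} we can choose $\zeta_p\downarrow0$, none of them an atom of the L\'evy measure of $X$, such that
\[
E_{n,p}=1\wedge\int_0^p\ind{|W_n^{\zeta_p}-\beta Q_n|>2^{-p}}\,dS_n
\]
satisfies $\limsup_n\P(E_{n,p}>2^{-p})\le2^{-p}$. The sequence $(X_n,Q_n,(E_{n,p})_p)$ is tight. Passing to a subsequence and using Skorohod's representation, we assume that it converges almost surely to $(X,Q,(E_p)_p)$, with $Q$ continuous. By the Borel--Cantelli lemma, $E_p\le2^{-p}$ for $p$ large. Hence $E_{n,p}\le2^{1-p}$ for $p$ large and $n\ge n(p)$.

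We now argue pathwise. Fix an excursion interval $(g,d)$ of $W$, with jumps $\Delta_i$ at times $v_i$. Let $v_{i,n}\to v_i$ be the matching jump times of $W_n$. We show that $Q$ solves the PS equation on $(g,d)$.

\emph{First step: the clock is locally bounded.} Let $[a,b]\subset(g,d)$. Then $W_n\ge\delta$ on $[a,b]$ for some $\delta>0$ and $n$ large. Fix a large $p\ge b$ with $2^{-p}\le\delta/2$, and split $[a,b]$ into three sets.
\begin{itemize}
\item The times counted in $E_{n,p}$ have $dS_n$-measure at most $1$.
\item The times at which a customer with $V_i>\zeta_ps$ is present have $dS_n$-measure at most the sum of the corresponding jumps of $X_n$, which is bounded.
\item At all other times $\beta Q_n\ge\delta/2$, so they have $dS_n$-measure at most $2\beta(b-a)/\delta$.
\end{itemize}
Therefore
\begin{equation}\label{eq:clock}
\limsup_{n\to\infty}\big(S_n(b)-S_n(a)\big)<\infty .
\end{equation}

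Subtract a constant from $S_n$ so that it vanishes at a fixed point of $(g,d)$. By Helly's theorem, along a further subsequence $S_n\to S$ pointwise on $(g,d)$, and $S_n(v_{i,n})\to u_i$ for every $i$. The function $S$ is strictly increasing because $Q_n$ is locally uniformly bounded. The inverses $\tau_n$ of $S_n$ thus converge on $\mathcal J=(S(g+),S(d-))$ to the continuous generalized inverse $\tau$ of $S$. We have $\tau(u_i)=v_i$. From $\tau_n'=Q_n\circ\tau_n$ we get $\tau'=Q\circ\tau$.

\emph{Second step: the limiting equation.} Let $u\in\mathcal J$ be different from all the $u_i$. Then $W_n(\tau_n(u))\to\widehat W(u)$, where $\widehat W(u)=W(v_i-)$ if $\tau(u)=v_i$ and $u<u_i$, and $\widehat W(u)=W(\tau(u))$ otherwise.

Fix $p$, and consider the customers with $V_i>\zeta_ps$. Some of them correspond to jumps of $X$ before $g$. Their total work at time $\tau_n(u)$ is at most $W_n(a)$, for every $a\in(g,\tau(u))$ and $n$ large. It therefore tends to $0$, since $W(g+)=0$. The customer corresponding to a jump at $v_i\in(g,d)$ has work tending to $R_i(u)=(\Delta_i-u+u_i)^+\ind{u_i\le u}$. Hence
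\[
W_n^{\zeta_p}(\tau_n(u))\longrightarrow\widehat W(u)-\sum_{\Delta_i>\zeta_p}R_i(u).
\]
Fix a compact subset of $\mathcal J$ and take $p$ large. By Fatou's lemma, the last expression is within $2^{-p}$ of $\beta Q(\tau(u))$ on this subset, except for a set of Lebesgue measure at most $2^{1-p}$. Letting $p\to\infty$,
\begin{equation}\label{eq:limit}
\widehat W(u)=\beta Q(\tau(u))+\sum_iR_i(u)\qquad\text{for almost every }u\in\mathcal J .
\end{equation}

\emph{Third step: the clock is continuous.} If $S$ has a jump, then $\tau$ is constant on an interval, and this interval contains at most one $u_i$. On a subinterval that contains none, $\widehat W$ is a positive constant and $Q\circ\tau=\tau'=0$. But there $\sum_iR_i$ is strictly decreasing as long as it is positive. This contradicts~\eqref{eq:limit}. So $S$ is continuous, $u_i=S(v_i)$ and $Q\,dS=dt$, and~\eqref{eq:limit} becomes~\eqref{eq:PS}.

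The excursion intervals are dense, so by Lemma~\ref{lem:unique} at most one continuous function solves the PS equation on all of them. The set of such pairs $(W,Q)$ is a projection of a Borel set and is the graph of a function. This function is therefore universally measurable, and the law of $W$ determines that of $(W,Q)$. All accumulation points thus coincide, which proves the theorem.\qed

\section{Identification of the limit and renewal arrivals}\label{sec:ident}

\subsection{Poisson arrivals}

Let $e$ be an excursion whose occupation measure has a density $L_e$, its local time process. Its \emph{Lamperti transform} is $\Lcal_e(t)=L_e(u_e(t))$, where $u_e$ is the generalized inverse of $u\mapsto\int_0^uL_e$. It has the same duration as $e$. Let $Q_\infty$ be the process obtained from $W$ by replacing each excursion $e$ by $\Lcal_e$. This is the process proposed in~\cite{LSZ}.

\begin{theorem}\label{thm:Poisson}
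Assume that the arrivals are Poisson with rate $\lambda_n\le1$ and that {\rm(H4)} holds. Then $Q_n\Rightarrow Q_\infty$ for the topology of convergence in measure on compact sets. If {\rm(H2)} also holds, then $Q_\infty$ has a continuous version and the convergence is uniform on compact sets.
\end{theorem}

\begin{proof}
In an $M/G/1$-PS queue with load at most one, the queue length during a busy period, read on the attained service clock, has the law of the local time process of the workload during a busy period; see~\cite{KY,L} and~\cite[Theorems 3.1 and 3.2]{LSZ}. Busy cycles are i.i.d., so $Q_n$ has the law of the process $Q_n^*$ obtained from $W_n$ by replacing each excursion $e$ by $\Lcal_e$. We assume that $X_n\to X$ almost surely, and show that $Q_n^*\to Q_\infty$ in measure along subsequences.

Write $\E e^{i\theta X_n(t)}=e^{-t\chi_n(\theta)}$ and $p_n=\Re(1+\chi_n)^{-1}\ge0$, and define $p$ in the same way from $X$. Let $\Phi_n$ and $\Phi$ be the inverses of the Laplace exponents. By~\cite[Corollary 8.9]{Ky}, the one-sided limits at $0$ of the $1$-resolvent density of $X_n$ are at most $\Phi_n'(1)$. Those for $X$ both equal $\Phi'(1)$, because $X$ has unbounded variation. Fourier inversion gives $\int p_n\le2\pi\Phi_n'(1)$ and $\int p=2\pi\Phi'(1)$. Since $p_n\to p$ pointwise and $\Phi_n'(1)\to\Phi'(1)$ by concavity, Scheff\'e's lemma gives $p_n\to p$ in $L^1$.

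The function $t\mapsto e^{-t\chi_n(\theta)}$, $t\ge0$, is the Fourier transform of a (possibly degenerate) Cauchy law $\nu$. So for fixed $a<b$,
\[
\E\Big|\int_a^be^{i\theta X_n(t)}dt\Big|^2=\int\Big|\int_a^be^{ixt}dt\Big|^2\nu(dx)\le C\int\frac{\nu(dx)}{1+x^2}=Cp_n(\theta).
\]
The integral on the left converges almost surely for each $\theta$. By Plancherel's theorem, the occupation density of $X_n$ on $[a,b]$ therefore converges to that of $X$ in $L^2$, in probability. As the total masses are equal, it also converges in $L^1$. Along a subsequence, this holds almost surely for all rational $a<b$.

Let $e$ be the excursion of $W$ on an excursion interval $(g,d)$. The running infimum of $X$ is not constant near $g$ or near $d$. So $W_n$ has excursions $e_n$ whose endpoints tend to $g$ and $d$, and the infimum of $X_n$ at the start of $e_n$ tends to $X(g)$. A time interval of length $\eta$ contributes $\eta$ to the $L^1$ norm of the occupation density, and translations are continuous in $L^1$. It follows that $L_{e_n}\to L_e$ in $L^1$, and thus that $u_{e_n}\to u_e$ almost everywhere.

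For a continuous function $\varphi$, the set of times where $|\Lcal_{e_n}-\varphi\circ u_{e_n}|>\delta$ has measure
\[
\int\ind{|L_{e_n}-\varphi|>\delta}L_{e_n}\le\int\ind{|L_e-\varphi|>\delta/2}L_e+o(1).
\]
The right-hand side is small if $\varphi$ is close enough to $L_e$ in $L^1$. Since $\varphi\circ u_{e_n}\to\varphi\circ u_e$ almost everywhere, we get $\Lcal_{e_n}\to\Lcal_e$ in measure. The excursion intervals cover almost every time, so the first assertion follows.

The Laplace exponent of $X_n$ is $r(1-\lambda_n)\theta+\lambda_n\Psi_n(\theta)$, and it converges to that of $X$. Hence $r(1-\lambda_n)$ is bounded. Under (H2) we have $r\to\infty$, so $\lambda_n\to1$ and (H1) holds along subsequences. Lemma~\ref{lem:arrivals}(a) gives (H3). By Theorem~\ref{thm:main}, $(Q_n)$ is C-tight, and the first assertion identifies the limit.
\end{proof}

\subsection{Renewal arrivals}

Let $V$ and $\xi$ be positive random variables with mean one, not depending on $n$ and not both constant. Assume that $\E\xi^2<\infty$ and that $\psi(\theta)=\E[e^{-\theta V}-1+\theta V]$ is regularly varying at $0$ with index $\alpha\in(1,2]$. The latter condition means that $V$ is in the domain of attraction of an $\alpha$-stable law~\cite[Chapter 8]{BGT}. Define $s_n$ by $n\psi(1/s_n)=1$. Let the interarrival times be i.i.d.\ copies of $\xi/\lambda_n$, where $r_n(1-\lambda_n)\to\gamma\in\R$.

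Let $X$ be the L\'evy process with $\log\E e^{-\theta X(1)}=\gamma\theta+c_0\theta^\alpha$, where $c_0=(\Var V+\Var\xi)/\E V^2$ if $\E V^2<\infty$, and $c_0=1$ otherwise. Let $Q$ be the continuous solution of the PS equation for $W$, with $\beta=\ind{\alpha=2}$. Its existence is part of the next statement.

\begin{theorem}\label{thm:GI}
In this setting:
\begin{itemize}
\item[(i)] $Q_n\Rightarrow Q$ in $L^1_{\rm loc}$.
\item[(ii)] $Q_n\Rightarrow Q$ uniformly on compact sets if and only if~\eqref{eq:tail} holds. This condition always holds when $\E V^2<\infty$.
\item[(iii)] If $\alpha=2$, then $Q=W$ is a reflected Brownian motion with drift. If $\alpha<2$, the law of $Q$ does not depend on $\xi$, and for $\gamma\ge0$ it is the law of $Q_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\Psi_n(\theta)\to\theta^\alpha$, which is (H1). Potter's bounds give~\eqref{eq:poly} for any $\eta<\alpha-1$, and hence (H2). Write
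\[
X_n(t)=\frac1s\sum_{i\le A(nt)}(V_i-1)+\frac{A(nt)-nt}s ,
\]
and note that $n/s^2\to2/\E V^2$, which is $0$ if $\E V^2=\infty$. The classical functional limit theorems for random walks and renewal processes then give (H4).

If~\eqref{eq:tail} holds, Lemma~\ref{lem:arrivals}(b) and Theorem~\ref{thm:main} give uniform convergence. If $\E V^2<\infty$, then $r$ is of order $\sqrt n$ and~\eqref{eq:tail} follows from $\E\xi^2<\infty$. For $\alpha=2$ the process $W$ has no jumps, so $Q=W$. For $\alpha<2$ neither $X$ nor $\beta$ depends on $\xi$, and we may take Poisson arrivals and apply Theorem~\ref{thm:Poisson}. This proves (iii) and the sufficiency in (ii).

\emph{Proof of {\rm(i)}.} Since $\E\xi^2<\infty$, we can choose $\eps_n\to0$ with $r\E(\xi-\eps_nr)^+\to0$. Mark with a tilde the queue that has the same service times, but in which each $\xi_i$ is replaced by $\xi_i\wedge\eps_nr$. The total time removed from the first $O(n)$ interarrival times is $s\delta_n$, with $\delta_n\to0$ in probability. So $\tilde X_n\Rightarrow X$, and Lemma~\ref{lem:arrivals}(b) and Theorem~\ref{thm:main} apply to the new queue. As in the proof of that theorem, we may pass to a subsequence and assume that almost surely $(\tilde W_n,\tilde Q_n,\delta_n)\to(W,Q,0)$ and $\tilde S_n$ satisfies~\eqref{eq:clock}.

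Let $\phi(t)=t+(t_i-\tilde t_i)/n$ for $\tilde t_i\le nt<\tilde t_{i+1}$, where $t_0=\tilde t_0=0$. Read at the times $\phi(t)$, the original queue has the same arrivals as the new one, and it receives extra service at the jumps of $\phi$. Let $R_i$ and $\tilde R_i$ be the residual service times divided by $s$. The inequalities $R_i\circ\phi\le\tilde R_i$, for all $i$, are preserved from one arrival or departure to the next, because the queue with fewer customers serves each of them faster. Therefore
\[
Q_n\circ\phi\le\tilde Q_n,\qquad0\le\tilde W_n-W_n\circ\phi\le\delta_n .
\]

Between arrivals, $\frac12\sum_iR_i^2$ decreases at rate $W_n/Q_n$, and the same holds in the new queue. At arrivals, it has the same jumps in both queues. So if $[a,b]$ lies in an excursion interval of $W$, then for $n$ large
\[
\int_a^b\frac{W_n\circ\phi}{Q_n\circ\phi}\le\int_a^b\frac{\tilde W_n}{\tilde Q_n}+\frac12\sum_i\big(\tilde R_i(b)^2-R_i(\phi(b))^2\big)\le\int_a^b\frac{\tilde W_n}{\tilde Q_n}+\delta_n\tilde W_n(b).
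\]
It follows that
\[
\int_a^b(W_n\circ\phi)\Big(\frac1{Q_n\circ\phi}-\frac1{\tilde Q_n}\Big)\le\delta_n\big(\tilde W_n(b)+\tilde S_n(b)-\tilde S_n(a)\big)\longrightarrow0 .
\]
On $[a,b]$, $W_n\circ\phi$ is bounded below and $\tilde Q_n$ is bounded above, so $\int_a^b(\tilde Q_n-Q_n\circ\phi)\to0$. The excursion intervals cover almost every time, and thus $Q_n\circ\phi\to Q$ in $L^1_{\rm loc}$. Finally, $\phi$ is a piecewise translation by at most $\delta_n/r$, $Q$ is continuous, and $Q_n$ is nonincreasing on the intervals skipped by $\phi$. This proves (i).

\emph{Necessity in {\rm(ii)}.} Assume that $Q_n\Rightarrow Q$ uniformly on compact sets. Since $Q$ is not identically zero, there are $0<a<b$, $0<T_1<T_2$ and $c_1>0$ such that, for $n$ large, $ar\le q\le br$ on $[nT_1,nT_2]$ with probability at least $2c_1$. Let $\eps>0$ be so small that $\P(V\le2\eps/a)<1/4$, and put $\kappa=\lceil\eps r\rceil$.

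Call an index $i$ \emph{typical} if $t_{i+\kappa}-t_i\le2\eps r$ and at most $\kappa/4$ of $V_{i+1},\dots,V_{i+\kappa}$ are at most $2\eps/a$. The probability of this event does not depend on $i$ and tends to one. Call $i$ \emph{good} if $q(t_i)\le br$ and at least $\kappa/2$ of the customers present at time $t_i$ have residual service time at most $2\eps/a$.

By C-tightness, with probability tending to one $q$ varies by less than $\kappa/4$ over every interval of length $2\eps br/a$ in $[0,3nT_2]$, and likewise over every interval of length $2\eps r$. Suppose that this holds, that $i$ is typical, and that $ar\le q\le br$ on $[t_i,t_{i+\kappa}]\subset[nT_1,nT_2]$. Then at least $3\kappa/4$ customers leave during $(t_i,t_{i+\kappa}]$. Each of them receives at most $2\eps/a$ units of service in this interval, so at most $\kappa/4$ of them arrived after $t_i$. Hence $i$ is good. Consequently there is $c_2>0$ such that, with probability at least $c_1$, there are at least $c_2n$ good indices $i\le2nT_2$.

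Let $\pi_n=\P(\xi/\lambda_n>2\eps br/a)$. Let $\Omega_n$ be the event that $t_{i+1}-t_i>2\eps br/a$ for some good $i\le2nT_2$. On $\Omega_n$, the queue length drops by at least $\kappa/2$ within a time $2\eps br/a$. So $\P(\Omega_n)\to0$. On the other hand, $t_{i+1}-t_i$ is independent of the history up to $t_i$, which determines whether $i$ is good. Summing over the first good index that is followed by a long gap, we get
\[
\P(\Omega_n)\ge\pi_n\,c_2n\,\big(c_1-\P(\Omega_n)\big).
\]
Thus $n\pi_n\to0$. Since $\eps$ is arbitrarily small, \eqref{eq:tail} follows.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection*{Convergence of the workload does not imply tightness}

The second assertion of Theorem~\ref{thm:Poisson} is false without a condition on the approximating sequence, even when $X$ is a Brownian motion. Let $\kappa=\lfloor\log\log n\rfloor$, $r=4\kappa$, $b=n/(4\kappa^2)$ and $\lambda_n=1$. Let $V$ equal $b$ with probability $1/(2b)$, and otherwise take the value in $(1/2,1)$ that makes $\E V=1$. Then $s=\kappa b$ and $\Psi_n(\theta)\to\theta^2$. Each of $2n$ disjoint subintervals of $[0,n]$ of length $1/2$ contains $\kappa^2$ arrivals with probability at least $\exp(-C\kappa^2\log\kappa)$, and all these customers are present at the end of the subinterval. Hence $\sup_{[0,1]}Q_n\to\infty$ in probability.

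\subsection*{Remaining questions}

We have not shown that (H2) is necessary for triangular arrays, and Theorem~\ref{thm:GI} does not cover interarrival times with infinite variance. Our queues start empty and we follow only the queue length, whereas~\cite{G} and~\cite{LSZ} allow other initial states and~\cite{G} follows the whole measure-valued state. Finally, we do not claim that $Q$ is positive throughout each excursion interval of $W$. The pieces $\Lcal_e$ need therefore not be excursions of $Q$ away from $0$ in the strict sense, and none of our proofs requires this.

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:TV}}

For $\Re z\ge0$ let
\[
h(z)=\int_0^1(1-t)e^{-zt}\,dt=\frac{e^{-z}-1+z}{z^2}.
\]
For $x\ge0$, the function $(1-t)^+e^{-xt}$ is convex on $[0,\infty)$ and strictly decreasing on $[0,1]$. Its cosine transform is therefore nonnegative, and its sine transform is positive at positive frequencies. Thus $\Re h\ge0$, the sign of $\Im h(z)$ is opposite to that of $\Im z$, and $h$ does not vanish. With the explicit formula, this gives
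\[
c\le(1+|z|)\,|h(z)|\le C,\qquad|h'(z)|\le C(1+|z|)^{-2}.
\]

Let $H(z)=\E[V^2h(zV)]=z^{-2}\E[e^{-zV}-1+zV]$ for $\Re z>0$. For fixed $z$, all the values $h(zV)$ lie in one quadrant. So $|H(z)|$ is comparable to $\E[V^2/(1+|z|V)]=m(1/|z|)$, which gives the first assertion. The Laplace transform of $f$ is $1-zH(z)$, so that of $dw$ is $1/(zH(z))$. Hence $w(y)\le ey/H(1/y)\le Cy/m(y)$, which is the second assertion.

For the third, note that $\|\rho_y'\|_{L^1}\le C/y\le C/m(y)$. It is thus enough to bound the $L^1$ norm of $G(x)=y\,(dw*\rho_y)'(yx)$. The Laplace transform of $G$ is $\Theta(z)=\hat\rho(z)/H(z/y)$, where $\hat\rho$ is that of $\rho$. Put
\[
b(t)=\frac1{m(y/t)}=\Big(\E\Big[\frac{V^2}{1+tV/y}\Big]\Big)^{-1},\qquad t>0 .
\]
This function is positive and increasing, and it is concave by the Cauchy--Schwarz inequality. The bounds on $h$ and $h'$ give
\[
\Big|\frac1{H(z/y)}\Big|\le Cb(|z|),\qquad\Big|\frac d{dz}\frac1{H(z/y)}\Big|\le Cb(|z|)^2\,\E\Big[\frac{V^3/y}{(1+|z|V/y)^2}\Big]=Cb'(|z|).
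\]
By concavity, $b(t)\le(1+t)b(1)$ for all $t$, and $b'(t)\le b(1)$ for $t\ge1$. Also $|\hat\rho|+|\hat\rho'|\le C(1+|z|)^{-3}$ for $\Re z\ge0$. Therefore
\[
|\Theta(z)|\le\frac{Cb(1)}{(1+|z|)^2},\qquad|\Theta'(z)|\le\frac{Cb(1)}{(1+|z|)^2}+Cb'(|z|)\ind{|z|\le1}.
\]

We now use the Cauchy--Schwarz inequality and Plancherel's theorem. Applied to $e^{-x}G(x)$, they give $\int_0^1|G|\le Cb(1)$. Applied to $xe^{-2^{-j}x}G(x)$ for $j\ge0$, they give
\[
\int_{2^j}^{2^{j+1}}|G|\le C2^{-j/2}\,\big\|\Theta'\big\|_{L^2(\{\Re z=2^{-j}\})}\le C2^{-j/2}\Big(b(1)+\sum_{i=0}^j2^{-i/2}b'(2^{-i})\Big),
\]
where we used that $b'$ is nonincreasing. Summing over $j$,
\[
\|G\|_{L^1}\le Cb(1)+C\sum_{i\ge0}2^{-i}b'(2^{-i})\le Cb(1)+C\int_0^1b'\le Cb(1)=\frac C{m(y)}.\qquad\qed
\]

\end{document}
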